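# A short proof of the Davis–Wilson splitting of $H^*K(\mathbb Z/2,2)$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Davis and Wilson determined the mod 2 cohomology of $K(\mathbb Z/2,2)$ as an $A(1)$-module, and from it the $E_2$ page of the Adams spectral sequence for its connective $KO$-theory. We give a simpler proof. One Adem relation factors the cohomology as a tensor product. One short exact sequence then identifies all the summands of the large factor at once, as cones of maps for which there is only one nonzero choice. No classification theorem, partition congruence or earlier $ku$ computation is used.

## 1. The theorem and what is new

Let $\mathbb F=\mathbb F_2$, $a=Sq^1$ and $b=Sq^2$. The algebra $A=A(1)$ has relations $a^2=0$ and $b^2=aba$, and basis
$$1,\ a,\ b,\ ab,\ ba,\ aba,\ bab,\ abab=baba .$$
Modules are graded and, unless stated otherwise, bounded below. Angle brackets denote linear span. Every module is the sum of a free module and a *reduced* one, meaning one with no free summand.

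By Serre [S],
$$H:=H^*(K(\mathbb Z/2,2);\mathbb F)=\mathbb F[u_0,u_1,\dots],\qquad |u_j|=2^j+1,\qquad u_{j+1}=Sq^{2^j}u_j .$$

### The summands

Let $P=t\,\mathbb F[t]=\widetilde H^*(\mathbb{RP}^\infty)$ and $P^{\le m}=P/(t^{m+1})$. We use the following modules.

- $U=Au_0=\langle u_0,u_1,u_0^2,u_2,u_1^2\rangle\cong\Sigma^2A/Aab$ is the Joker.
- $N=\langle w,\,bw,\,abw,\,babw,\,v\rangle$, where $|w|=5$, $|v|=9$, $aw=0$ and $av=babw$.
- $G=\langle t,t^2,t^4\rangle\subset P$ and $G_j=\Sigma^{2^{j+2}}G$. For a finite set $J$, put $G_J=\bigotimes_{j\in J}G_j$.
- $M_k=\Sigma^{2^k}L_{k-4}$ for $k\ge4$, where $L_r$ is given by the table below. These are the modules drawn in [DW, Figure 2.3].

| $r$ | submodule of $L_r$ | remaining basis elements | action on them |
|---|---|---|---|
| $4\ell$ | $P^{\le 8\ell+2}$ | none | |
| $4\ell+1$ | $P^{\le 8\ell+4}$ | none | |
| $4\ell+2$ | $P^{\le 8\ell+8}$ | $y,\ ay$ | $by=t^{8\ell+6},\ bay=t^{8\ell+7}$ |
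| $4\ell+3$ | $P^{\le 8\ell+9}$ | $y,\ ay,\ bay$ | $by=t^{8\ell+7},\ abay=t^{8\ell+9}$ |

**Theorem A** ([DW, Theorems 2.2 and 3.9]). *The $A$-module $H$ is isomorphic to the sum of a free module and the reduced part of*
$$\mathbb F[u_0^4]\otimes(\mathbb F\oplus U)\otimes(\mathbb F\oplus N)\otimes\Big(\mathbb F\oplus\bigoplus_{k\ge4}\ \bigoplus_{J}M_k\otimes G_J\Big),$$
*where $J$ runs over the finite subsets of $\{k-1,k,\dots\}$.*

The reduced part can be taken summand by summand. In [DW], the reduced parts of $N\otimes U$ and $M_k\otimes G_J$ are called $NU$ and $M_kz_J$.

### The $E_2$ page

The *chart* of a module $X$ shows the Tate groups
$$\mathcal E^s_i(X)=\widehat{\operatorname{Ext}}{}_A^{\,s,s+i}(X,\mathbb F),\qquad i,s\in\mathbb Z,$$
at the points $(i,s)$, together with multiplication by $h_0$ and $h_1$. We call $i$ the stem and $s$ the filtration. The chart depends only on the reduced part of $X$.

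For reduced $X$, the half $s\ge0$ is $\operatorname{Ext}_A(X,\mathbb F)$, the contribution of $X$ to the $E_2$ page for $ko_*$. The other half gives the contribution for $ko^*$, by Tate duality:
$$\operatorname{Ext}_A^{s,s-d}(\mathbb F,X)\cong\mathcal E^{-1-s}_{d-5}(X)^*\qquad(s\ge0).\tag{1}$$
Free summands contribute to these $E_2$ pages only in filtration 0.

The charts of $\mathbb F$ and $U$ are classical (see [BG]). For $s\ge 0$, the chart of $\mathbb F$ has upward $h_0$-towers starting at $(8m,4m)$ and $(8m+4,4m+3)$ for $m\ge0$, and the $h_1$- and $h_1^2$-multiples of the classes $(8m,4m)$. Deleting stems 0 and 1 and moving down by 2 gives the upper half for $U$. The lower halves follow from (1), since $\mathbb F$ and $\Sigma^{-4}U$ are self-dual.

**Theorem B** ([DW, §§3–4]).

1. *The chart of $L_r$ has one class at each of the following points and at their translates by $\mathbb Z\cdot(8,4)$:*
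$$(1,0),\quad(2,1),\quad(3,s)_{1-r\le s\le2},\quad(4,2-r),\quad(5,3-r),\quad(7,s)_{4-r\le s\le3}.$$
*All $h_0$- and $h_1$-multiplications allowed by these positions are nonzero.*
2. *For $\delta,\epsilon\in\{0,1\}$, the chart of $N^{\otimes\delta}\otimes U^{\otimes\epsilon}\otimes M_k\otimes G_J$ is that of $L_{k-4}$, moved right by $9\delta+2^k+\sum_{j\in J}2^{j+2}$ and down by $2\epsilon+|J|$.*
3. *The chart of $N$ is that of $U$, moved right by 1 and down by 2. The chart of $N\otimes U$ is that of $\mathbb F$, moved right by 9 and down by 2.*

### Previous work

The only earlier proof I know is that of Davis and Wilson, on which the sequel [D] builds. It has four steps.

1. Two successive families of explicit polynomial substitutions give new generators of $H$. Their verification is left to the reader.
2. A finite submodule of $H$ is dualized and given an infinite tail, so that Yu's classification theorem (see [B]) applies to it.
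3. Churchhouse's mod 8 congruence for binary partitions [C] selects $M_k$ among the remaining candidates.
4. The splitting is assembled by comparison with the $E(1)$-splitting of [DW2].

The finite modules in step 2 are suspensions of dual Brown–Gitler modules. Powell [P] identified those within a general classification of a family of indecomposable $A$-modules and computed their charts, recovering results of Davis and Pearson. That theory offers an alternative to steps 2 and 3.

### What is new

Theorems A and B are due to Davis and Wilson. The contribution here is the proof.

- The substitutions of step 1 are replaced by iterating a single Steenrod operation (Lemma 3). Only two correction terms remain, in degrees 5 and 17.
- Steps 2–4 are replaced by a tensor factorization and one short exact sequence, (7) below. That sequence handles all $M_kz_J$ together, with no classification theorem. The partition congruence becomes a corollary.
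- The resulting description of $L_r$ as a cone gives its chart for all $r$ from one long exact sequence.

Several ingredients are borrowed. The classes $w,v,x_4$, the form of the relations (5) and the weight grading appear in [DW]. Tensoring with $P_0$ is Bruner's $Q_1$-localization [B]; see also [P, Proposition 4.4]. Comparing Brown–Gitler modules with tensor products of three-dimensional modules is an idea from the theory of $bo$-resolutions [M, DGM]. No result of [DW], [DW2] or [P] is assumed.

## 2. Preliminaries

### Stable modules

We use the following standard facts, collected in [B, §2].

The stable category is obtained by discarding maps that factor through free modules. Write $\simeq$ for isomorphism in it. It is triangulated, and short exact sequences give triangles. Stably isomorphic modules have isomorphic reduced parts. A module is reduced exactly when $abab$ annihilates it.

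Let $\Omega X$ be the kernel of a surjection from a free module onto $X$, and put $T=\Sigma^{-1}\Omega$. Then $T$ is an exact autoequivalence, $T^{\pm1}$ preserve finite modules, and $T(X\otimes Y)\simeq TX\otimes Y$.

The operations $Q_0=a$ and $Q_1=ab+ba$ are square-zero derivations, so their homologies satisfy the Künneth formula. The **Adams–Margolis theorem** [AM] says that a map of bounded-below modules inducing isomorphisms on both homologies is a stable isomorphism. Hence:

> $(*)$ If $X$ is $Q_0$-acyclic and $f$ induces an isomorphism on $Q_1$-homology, then $f\otimes X$ is a stable isomorphism.

Let $P_0=\langle t^i:i\ge-1\rangle$, with $at^i=i\,t^{i+1}$ and $bt^i=\binom i2t^{i+2}$. It is $Q_0$-acyclic, and its $Q_1$-homology is $\langle 1\rangle$. For every $Q_0$-acyclic $X$,
$$P_0\otimes X\simeq X,\qquad G\otimes X\simeq TX.\tag{2}$$
The first formula is $(*)$ for the inclusion $\mathbb F\to P_0$. For the second, the module $V=A/Aa=\langle1,b,ab,bab\rangle$ is $Q_1$-acyclic, so $V\otimes X$ is free. Now tensor $0\to\Sigma G\to V\to\mathbb F\to0$ with $X$.

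### The minimal resolution of $P$

This resolution is classical; see [B, §4]. We recall it, with proof, in the form we need.

For $0\le r\le3$, let $P_r$ have generators $e_i$ in the degrees $i$ listed below. Impose $ae_i=bab\,e_{i-4}$ whenever both generators exist, together with the further relations listed. Put $P_{r+4}=\Sigma^8P_r$ for $r\in\mathbb Z$.

| $r$ | degrees of generators | further relations | basis of $\ker\mu$ |
|---|---|---|---|
| 0 | $-1,3,7,11,\dots$ | $ba\,e_{-1}=0$ | none |
| 1 | $1,3,7,11,\dots$ | $be_1=0,\ \ ae_3=ba\,e_1$ | none |
| 2 | $2,3,7,11,\dots$ | $ae_3=be_2$ | $ae_2,\ ba\,e_2,\ aba\,e_2$ |
| 3 | $3,7,11,\dots$ | none | $ba\,e_3,\ aba\,e_3$ |

Here $\mu$ is the map from $P_r$ to the (unbounded) module $\mathbb F[t^{\pm1}]$ that sends each generator to the power of $t$ of the same degree.

**Lemma 1.** *For $0\le r\le 3$, the kernel of $\mu$ is as listed, and its image consists of all degrees from that of the lowest generator upward. Thus $P_0$ agrees with the module above, and $P_1\cong P$. Every $P_r$ is reduced, and $TP_r\simeq P_{r+1}$.*

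*Proof.* For $r=0,1,2,3$, the lowest generator is killed by $ba$, $b$, $ab$, $abab$ respectively. Modulo the earlier generators, each later one generates a quotient of $A/Aa$. So $P_r$ is spanned by the elements in the last column, which $\mu$ kills, and one element mapping to each $t^i$ in the stated range. Also $abab$ kills every generator, so $P_r$ is reduced.

Let $F_r$ be free on the generators of $P_r$. Send each generator of $\Sigma P_{r+1}$ to the defining relation of $P_r$ of the same degree. This respects the relations of $P_{r+1}$, because $a^2=0$, $b^2=aba$, $abab=baba$, and $A$ vanishes above degree 6. We obtain an exact sequence
$$\Sigma P_{r+1}\to F_r\to P_r\to0.$$
In each degree, the sizes of the two outer spanning sets add up to the dimension of $F_r$. (Above degree 8 this reads $1+1=2$.) So the spanning sets are bases and the first map is injective. ∎

Multiplication by $t^4$ is $A$-linear. For $r\ge0$ we therefore have a map
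$$\phi_r=t^4\mu:\Sigma^4P_r\to P .$$

**Lemma 2.** *The map $\phi_r$ is the only nonzero $A$-map $\Sigma^4P_r\to P$. Its cone is stably isomorphic to $L_r$.*

*Proof.* Write $r=4\ell+\rho$ with $0\le\rho\le3$, and label the generators as in $P_\rho$. Any map has the form $e_i\mapsto\lambda_it^{8\ell+4+i}$ with $\lambda_i\in\mathbb F$. Consecutive generators are linked by a relation whose two sides have nonzero image under $\mu$. So all the $\lambda_i$ are equal.

If $\rho=0$ or $1$, then $\phi_r$ is injective with cokernel $L_r$.

If $\rho=2$ or $3$, let $F$ be free on a generator $y$ of degree $8\ell+\rho+2$. Define $\psi:\Sigma^4P_r\to F$ by
$$e_2\mapsto by,\quad e_3\mapsto bay\quad(\rho=2),\qquad\qquad e_3\mapsto by\quad(\rho=3),$$
and by zero on the other generators. It sends the listed basis of $\ker\phi_r$ to $aby,\ baby,\ ababy$, or to the last two of these. So $(\phi_r,\psi):\Sigma^4P_r\to P\oplus F$ is injective, and its cokernel is the cone of $\phi_r$. This cokernel has dimension
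$$\dim\operatorname{coker}\phi_r+8-\dim\ker\phi_r,$$
which is $8\ell+10$ for $\rho=2$ and $8\ell+12$ for $\rho=3$. In both cases this equals $\dim L_r$. The evident surjection $P\oplus F\to L_r$ kills the image of $(\phi_r,\psi)$, so the cokernel is $L_r$. ∎

## 3. Proof of Theorem A

### Step 1. A tensor factorization of $H$

**Lemma 3.** *For $x\in H$ of degree $4m+1$, $m\ge1$, put $\theta x=Sq^{4m}x+Sq^{4m-1}Sq^1x$. Then $a\,\theta x=x^2$ and $b\,\theta x=0$.*

*Proof.* First, $a\,\theta x=Sq^{4m+1}x=x^2$. Next use the Adem relation
$$Sq^2Sq^n=\tbinom{n-1}{2}Sq^{n+2}+Sq^{n+1}Sq^1 .$$
Since $Sq^{4m+2}x=0$ and $\binom{4m-2}2$ is odd, $b$ sends both terms of $\theta x$ to $Sq^{4m+1}Sq^1x$. ∎

The class $\theta x$ has degree $8m+1$, so $\theta$ can be iterated. We have $au_2=u_1^2$ and $bu_2=b^2au_0=0$. Odd Steenrod squares kill squares, so induction gives
$$u_{j+1}=\theta u_j,\qquad au_j=u_{j-1}^2,\qquad bu_j=0\qquad(j\ge2).\tag{3}$$

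Put $w=u_2+u_0u_1$. The Cartan formula gives
$$aw=0,\qquad bw=u_0w,\qquad abw=u_1w,\qquad babw=w^2.\tag{4}$$
In particular $b^2w=0$, and both $a$ and $b$ kill $w^2$. Define
$$v=\theta w,\qquad x_4=\theta v+w^2\cdot bw,\qquad x_{j+1}=\theta x_j\ \ (j\ge4),\qquad c=v^2+u_1w^3 .$$
The classes $w$ and $v$ generate a copy of $N$. Lemma 3 and (4) give
$$ax_4=c,\qquad bc=w^4+w^4=0,\qquad ax_{j+1}=x_j^2,\qquad bx_j=0\qquad(j\ge4).\tag{5}$$

Steenrod operations preserve decomposables, so by (3) we have $v\equiv u_3$ and $x_j\equiv u_j$ modulo decomposables. Hence $H=R[v,x_4,x_5,\dots]$, where $R=\mathbb F[u_0,u_1,u_2]$. Since $c$ is monic quadratic in $v$, the ring $R[v]$ is free over $R[c]$ on $1,v$. Multiplication therefore gives an isomorphism
$$C\otimes B\cong H,\qquad C=R\oplus Rv,\qquad B=\mathbb F[c,x_4,x_5,\dots].\tag{6}$$
Both $C$ and $B$ are $A$-submodules, so (6) is $A$-linear.

### Step 2. A short exact sequence

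Consider the $A$-subalgebra
$$E=\mathbb F[u_2^4,u_3^2,u_4,u_5,\dots]\subset H .$$
By (3) and (5), the ring map $E\to B$ given by
$$u_2^4\mapsto0,\qquad u_3^2\mapsto c,\qquad u_j\mapsto x_j\quad(j\ge4)$$
is $A$-linear. Its kernel is $u_2^4E$, and both $a$ and $b$ kill $u_2^4$.

Give $u_j$ and $x_j$ weight $2^{j-4}$, and give $c$ weight 1. On $E$ and $B$ the weights are integers, and $A$ preserves them. The weight $n$ parts are finite modules, and for $n\ge1$ we have an exact sequence
$$0\longrightarrow\Sigma^{20}E_{n-1}\xrightarrow{\ u_2^4\ }E_n\longrightarrow B_n\longrightarrow0 .\tag{7}$$

### Step 3. Margolis homology

A complex $\mathbb F[z]\otimes\langle1,x\rangle$ with differential $x\mapsto z$ has homology $\mathbb F$. Each complex in the following table is a tensor product of such factors and one factor with zero differential. That last factor is therefore its homology.

| complex | factors $x\mapsto z$ | homology |
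|---|---|---|
| $(C,Q_0)$ | $u_0\mapsto u_1,\quad v\mapsto w^2$ | $\mathbb F[u_0^2]\otimes\langle1,w\rangle$ |
| $(C,Q_1)$ | $u_0\mapsto u_2,\quad u_1\mapsto u_1^2$ | $\mathbb F[u_0^2]\otimes\langle1,v\rangle$ |
| $(B,Q_0)$ | $x_4\mapsto c,\quad x_{j+1}\mapsto x_j^2\ \ (j\ge4)$ | $\mathbb F$ |
| $(E,Q_1)$ | $u_{j+2}\mapsto u_j^4\ \ (j\ge2)$ | $\bigotimes_{j\ge2}\langle1,u_{j+1}^2\rangle$ |

Both homologies of $U$ are $\langle u_0^2\rangle$. The $Q_0$- and $Q_1$-homologies of $N$ are $\langle w\rangle$ and $\langle v\rangle$. By the first two rows and Adams–Margolis, multiplication is a stable isomorphism
$$\mathbb F[u_0^4]\otimes(\mathbb F\oplus U)\otimes(\mathbb F\oplus N)\xrightarrow{\ \simeq\ }C.\tag{8}$$

By the third row, $B_n$ is $Q_0$-acyclic for $n\ge1$.

For $j\ge2$, the submodule $\langle u_{j+2},u_{j+1}^2,u_j^4\rangle$ of $E_{2^{j-2}}$ is a copy of $G_j$, with $Q_1$-homology $\langle u_{j+1}^2\rangle$. Write $n\ge0$ in binary as $\sum_{j\in S}2^{j-2}$, and let $\alpha(n)=|S|$. By the fourth row, multiplication $G_S\to E_n$ is an isomorphism on $Q_1$-homology. Since $G_S=\Sigma^{16n}G^{\otimes\alpha(n)}$, we get from $(*)$, (2) and Lemma 1 that
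$$P_0\otimes E_n\simeq\Sigma^{16n}P_{\alpha(n)}.\tag{9}$$

### Step 4. Identification of $B_n$

**Proposition 4.** *Let $n\ge1$, and let $2^r$ be the largest power of 2 dividing $n$. Then*
$$B_n\simeq\Sigma^{16n}\,T^{\alpha(n)-1}L_r .$$

*Proof.* Tensor (7) with $P_0$. By (2) and (9), this gives a triangle
$$\Sigma^{16n+4}P_{\alpha(n-1)}\to\Sigma^{16n}P_{\alpha(n)}\to B_n .$$
Now $\alpha(n-1)=\alpha(n)-1+r$. Applying $\Sigma^{-16n}T^{1-\alpha(n)}$ gives a triangle
$$\Sigma^4P_r\xrightarrow{\ f\ }P\longrightarrow\Sigma^{-16n}T^{1-\alpha(n)}B_n .$$
If $f$ were zero, the infinite reduced module $P$ would be a stable summand of a finite module, which is impossible. By Lemma 2, $f$ is represented by $\phi_r$, and the third term is stably $L_r$. ∎

Every $n\ge1$ is uniquely of the form $2^{k-4}+\sum_{j\in J}2^{j-2}$, with $k\ge4$ and $J$ a finite subset of $\{k-1,k,\dots\}$. Here $r=k-4$ and $\alpha(n)-1=|J|$. By (2), Proposition 4 says exactly that
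$$B_n\simeq M_k\otimes G_J .$$
Substitute this and (8) into (6), using $B=\mathbb F\oplus\bigoplus_{n\ge1}B_n$, and take reduced parts. This proves Theorem A. ∎

**Remarks.** (i) In particular, $B_{2^{k-4}}\subset H$ is the sum of $M_k$ and a free module. This also gives the $Q_1$-homology classes named in [DW, Theorem 2.2]. The complex $(B,Q_1)$ has factors $x_5\mapsto c^2$ and $x_{j+2}\mapsto x_j^4$ for $j\ge4$. So its homology has as a basis the products of distinct members of $x_4,c,x_4^2,x_5^2,\dots$. Those of weight $2^{k-4}$ are $x_4$ and $c$ if $k=4$. For $k\ge5$ they are $x_{k-1}^2$ and $c\,x_4\prod_{j=4}^{k-2}x_j^2$.

(ii) The dimension of $B_{2^r}$ is the number of partitions of $2^{r+1}$ into powers of 2. Modulo 8 it equals $\dim L_r$, so it is 2 for even $r$ and 4 for odd $r$. This is the congruence used as an input in [DW].

## 4. Proof of Theorem B

The group $\mathcal E^s_i(X)$ consists of the stable maps $T^sX\to\Sigma^i\mathbb F$. It is dual to the degree $i$ indecomposables of the reduced part of $T^sX$. So $\Sigma$ moves a chart right by 1, and $T$ moves it down by 1.

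**Part 2.** Let $X$ be $Q_0$-acyclic. Applying $(*)$ to the quotient map $N\to N/Aw=\Sigma^9\mathbb F$ gives $N\otimes X\simeq\Sigma^9X$. The kernel of $\Sigma A\to G$ is $\Sigma Ab\cong\Sigma U$. Thus $U\simeq TG$, and $U\otimes X\simeq T^2X$ by (2). These two formulas and (2) prove part 2.

**Part 3.** Right multiplication by $ab$ is a map $\Sigma^5A\to\Sigma^2A$. Its cokernel is $U$, and its kernel is $\Sigma^5\langle a,ba,aba,baba,bab\rangle\cong\Sigma N$. Hence $N\simeq\Sigma T^2U$. The self-duality pairing $U\otimes U\to\Sigma^8\mathbb F$ is an isomorphism on both Margolis homologies, so $N\otimes U\simeq\Sigma^9T^2\mathbb F$.

**Part 1.** By Lemma 1, the classes of filtration $s$ in the chart of $P$ correspond to the generators of $P_{s+1}$. Terms $ae_i$ and $be_i$ in the relations record multiplication by $h_0$ and $h_1$. Also $\Sigma^4P_r\simeq\Sigma^4T^{r-1}P$. Up to translation by $\mathbb Z\cdot(8,4)$, we read off the following charts.

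| module | single classes | $h_0$-towers, infinite downward |
|---|---|---|
| $P$ | $(1,0),\ (2,1)$ | $(3,s)_{s\le2},\ \ (7,s)_{s\le3}$ |
| $\Sigma^4P_r$ | $(5,1-r),\ (6,2-r)$ | $(3,s)_{s\le-r},\ \ (7,s)_{s\le3-r}$ |

In both rows, $h_1$ is nonzero on both single classes. Lemma 2 gives an exact sequence
$$\cdots\to\mathcal E^s_i(L_r)\to\mathcal E^s_i(P)\xrightarrow{\ \phi_r^*\ }\mathcal E^s_i(\Sigma^4P_r)\to\mathcal E^{s+1}_{i-1}(L_r)\to\cdots,$$
whose maps commute with $h_0$ and $h_1$.

We claim that $\phi_r^*$ hits every tower class. The map $\phi_r$ sends each generator of degree $3\bmod 4$ to a generator of $P$. This proves the claim in filtration 0, and shows that $\phi_r$ is stably nonzero. Then $T^{4m}\phi_r$ is also stably nonzero, so it is $\Sigma^{8m}\phi_r$ by the uniqueness in Lemma 2. The claim therefore holds in every filtration $4m$. Multiplying by powers of $h_0$ gives it in all filtrations.

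It follows that the kernel of $\phi_r^*$ consists of the classes listed in Theorem B in stems 1, 2, 3 and 7. The cokernel consists of $(5,1-r)$ and $(6,2-r)$, which contribute $(4,2-r)$ and $(5,3-r)$. The sequence also gives all the asserted products except $h_1$ from stem 3 to stem 4.

For that product, let $K=\langle 1,b\rangle$ be the two-dimensional quotient of $V$, and put $W=K\otimes L_r$. The extension $0\to\Sigma^2\mathbb F\to K\to\mathbb F\to0$ represents $h_1$, so there is an exact sequence
$$\mathcal E^{s-1}_{i-1}(L_r)\xrightarrow{\ h_1\ }\mathcal E^s_i(L_r)\to\mathcal E^s_i(W)\to\mathcal E^s_{i-2}(L_r).$$
Stems 6 and 8 of $L_r$ vanish, so stem 8 of $W$ vanishes. Since $V\otimes L_r$ is free, tensoring $0\to\Sigma^3K\to V\to K\to0$ with $L_r$ gives $TW\simeq\Sigma^2W$. Hence every even stem of $W$ vanishes. So $h_1$ maps onto every even stem of $L_r$, which gives the remaining product. ∎

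## References

Numbered statements in [B], [DW] and [P] refer to the arXiv versions.

[AM] J. F. Adams and H. R. Margolis, *Modules over the Steenrod algebra*, Topology 10 (1971), 271–282.

[B] R. R. Bruner, *Idempotents, localizations and Picard groups of $A(1)$-modules*, Contemp. Math. 617 (2014); arXiv:1211.0213.

[BG] R. R. Bruner and J. P. C. Greenlees, *Connective Real K-Theory of Finite Groups*, Math. Surveys Monogr. 169, Amer. Math. Soc., 2010.

[C] R. F. Churchhouse, *Congruence properties of the binary partition function*, Proc. Cambridge Philos. Soc. 66 (1969), 371–376.

[D] D. M. Davis, *The connective KO theory of the Eilenberg–MacLane space $K(\mathbb Z/2,2)$*, arXiv:2502.14982.

[DGM] D. M. Davis, S. Gitler and M. Mahowald, *The stable geometric dimension of vector bundles over real projective spaces*, Trans. Amer. Math. Soc. 268 (1981), 39–61.

[DW] D. M. Davis and W. S. Wilson, *The connective KO-theory of the Eilenberg–MacLane space $K(\mathbb Z_2,2)$, I: the $E_2$ page*, J. Homotopy Relat. Struct. 20 (2025), 511–521; arXiv:2410.23094.

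[DW2] D. M. Davis and W. S. Wilson, *The connective K-theory of the Eilenberg–MacLane space $K(\mathbb Z_p,2)$*, Glasgow Math. J. 66 (2024), 188–220.

[M] M. Mahowald, *bo-resolutions*, Pacific J. Math. 92 (1981), 365–383.

[P] G. Powell, *Truncated projective spaces, Brown–Gitler spectra and indecomposable $A(1)$-modules*, arXiv:1404.5200.

[S] J.-P. Serre, *Cohomologie modulo 2 des complexes d'Eilenberg–MacLane*, Comment. Math. Helv. 27 (1953), 198–232.
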